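\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill\ensuremath{\Box}\medskip}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\ped}{\widehat{\mathrm{ed}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\zla}{\textup{\texttt{ZL78}}}
\newcommand{\zlw}{\textup{\texttt{ZLW}}}

\title{Approximate String Matching on Ziv-Lempel Compressed Texts\\ in Subcubic Time per Phrase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding all occurrences with at most $k$ errors of a pattern of length $m$ in a text that \zla\ or \zlw\ has compressed into $n$ phrases. Up to logarithmic factors and the size of the output, the best known running time is $n\min(m,k^3)+m$. We give a randomized algorithm with running time $nk^{3-\varepsilon}+m$ for an absolute constant $\varepsilon>0$. For patterns without an approximately periodic prefix we obtain $nk^{5/2}+m$ deterministically.
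\end{abstract}

\section{Introduction}
Large texts are usually stored in compressed form, and one would like to search them in time that depends on the compressed size only. For exact matching under the \zla\ and \zlw\ schemes~\cite{ZL78,Welch}, the line of work begun by Amir, Benson, and Farach~\cite{ABF} has led to a linear time algorithm~\cite{Gaw}.

This paper is about searching with errors. Here the time per phrase has gradually been reduced to the cube of the number of errors. We show that the cube is not optimal.

\subsection{Approximate String Matching}
The \emph{edit distance} $\ed(X,Y)$ is the least number of insertions, deletions, and substitutions that turn $X$ into $Y$. We are given a pattern $P$ of length $m$, a text $Q$ of length $u$, and a threshold $1\le k<m$. A \emph{match} is the ending position of a substring of $Q$ within distance $k$ of $P$, and the task is to report all $\occ$ matches. For uncompressed texts, Landau and Vishkin~\cite{LV} achieved $O(uk)$ time and Cole and Hariharan~\cite{CH} achieved $O(u+k^4u/m)$. Up to logarithmic factors, the exponent $4$ was lowered to $3.5$ by Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW22} and very recently to $3$ by Kociumaka~\cite{Koc}. Cole and Hariharan believed $3$ to be the right exponent, and Kociumaka points out that nothing better is known even for aperiodic patterns.

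Suppose now that $Q$ is compressed into $n$ phrases, and let $\Ot$ hide factors polylogarithmic in $n+m$. K\"arkk\"ainen, Navarro, and Ukkonen~\cite{KNU} gave an $O(nmk+\occ)$ time algorithm. Bille, Fagerberg, and G{\o}rtz~\cite{BFG} reduced the problem to $O(n)$ uncompressed instances of size $O(m)$. Their main theorem gives, for instance, $O(n(\tau+m+k^4)+\occ)$ expected time in $O(n/\tau+m+\occ)$ space. Later work improved the time at the expense of the space. Leaving out the output, Tiskin~\cite{Tis14} obtained $O(nm\log m)$, Gawrychowski and Straszak~\cite{GS} obtained $O(n\sqrt m\,k^3)$, and the results of~\cite{CKW20,CKW22,Koc} give $\Ot(nk^4+m)$, $\Ot(nk^{3.5}+m)$, and $\Ot(nk^3+m)$. The best known bound is thus $\Ot(n\min(m,k^3)+m+\occ)$. We prove the following.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that, given a text compressed by \zla\ or \zlw\ into $n$ phrases and a pattern of length $m$, all matches with at most $k$ errors can be found in
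\[
\Ot(nk^{3-\varepsilon}+m+\occ)
\]
time. The algorithm is randomized. It never reports a false match, and with high probability it reports every match.
\end{theorem}

There is no assumption on the pattern or the text. The time per phrase improves by a factor $k^{\varepsilon}$, up to logarithms, throughout the range $k\le m^{1/3}$ in which $k^3$ was the best bound.

Call a string $X$ \emph{periodic} if it is at distance less than $4k$ from a substring of $R^\infty=\cdots RRR\cdots$ for a primitive string $R$ with $|R|\le |X|/(256k)$, and \emph{aperiodic} otherwise. The smallness of $\varepsilon$ is entirely due to periodic prefixes.

\begin{theorem}\label{thm:aper}
If no prefix of the pattern is periodic, all matches can be found deterministically in $\Ot(nk^{5/2}+m+\occ)$ time.
\end{theorem}

We do not determine the optimal exponent, and the $\varepsilon$ given by our proof is tiny. The improvement is in time only: the space is superlinear in $n$, so the trade-off of~\cite{BFG} remains preferable when memory is scarce. We also do not settle whether $k^3$ can be beaten for arbitrary grammars or in the uncompressed bound.

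\subsection{Techniques}
The algorithms of~\cite{BFG,CKW20,CKW22,Koc} solve a fresh instance around every phrase boundary. We share work between these instances. Although the text may have length $\Theta(n^2)$, it is assembled from \emph{blocks} of total length $\Ot(n)$, and we can afford to tabulate distance matrices between the blocks and the relevant parts of the pattern. Together with the structure theorem of~\cite{CKW20}, this gives Theorem~\ref{thm:aper}.

For a periodic pattern the table alone gives no gain, since about $k^3$ placements of the pattern may have to be distinguished. We show that either cheap alignments are confined to few diagonals, or the period is itself nearly periodic with a much shorter period. In the first case we cut the text at random and keep only a few values at each cut. In the second case, edits in the pattern can be moved by whole periods with little effect on the distance matrices. In both cases only $k^{3-\varepsilon}$ placements need to be examined.

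Several ingredients are borrowed. The treatment of matches inside phrases follows~\cite{KNU,BFG,GS}. The matrices come from~\cite{LMS,Tis07,CKW22}. Grouping alignments by period shifts, and the fact that nothing changes while the edits of the two strings are far apart, come from~\cite{CH,CKW20,CKW22}. The term \emph{rail} is from~\cite{Koc}.

\section{The Ziv-Lempel Compression Schemes}
We use the word RAM and an integer alphabet. Strings are indexed from $0$, and $X[i,j)$ is the substring $X[i]\cdots X[j-1]$. In \zla, the text is a concatenation of $n$ \emph{phrases}, each of which extends an earlier phrase, or the empty string, by one letter. The phrases are therefore the labels of root paths in a \emph{dictionary trie} with $O(n)$ nodes, and $u\le n^2$. The same holds for \zlw. We build the trie explicitly and need not distinguish the two schemes.

\subsection{Splitting Phrases into Blocks}
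\begin{lemma}\label{lem:blocks}
In $\Ot(n)$ time we can select substrings of $Q$, called blocks, with the following properties.
\begin{itemize}
\item[(i)] The blocks have total length $\Ot(n)$, and the two halves of a block of length more than $1$ are blocks.
\item[(ii)] A substring of $Q$ that meets $t$ phrases can be split into $\Ot(t)$ blocks in $\Ot(t)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
Partition the edges of the trie into heavy paths~\cite{ST}. For the label $S$ of each path, take as blocks all substrings $S[j2^i,(j+1)2^i)$. A root path meets $O(\log n)$ heavy paths, and a substring of $S$ is a concatenation of $O(\log n)$ blocks.
\end{proof}

\subsection{Known Tools}
The trie yields a grammar of size $O(n)$ for $Q$. Hence, after $\Ot(n+m)$ deterministic preprocessing, the following \emph{primitive operations} on substrings of $P$ and $Q$ take $\Ot(1)$ time~\cite[Section~7]{CKW20}: reading a letter, computing a longest common prefix or suffix, and finding the exact occurrences of a substring in another that is at most twice as long. Longest common prefixes and suffixes with $R^\infty$, for a substring $R$, reduce to $O(1)$ such operations. With $O(k^2)$ operations, the Landau-Vishkin algorithm~\cite{LV} extends an alignment from a given pair of positions as far as $O(k)$ errors allow. We need two further results.

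\begin{proposition}[Kociumaka~\cite{Koc}]\label{prop:cubic}
The matches of a string $X$ in a text of length $O(|X|)$ can be computed, as disjoint arithmetic progressions, with $\Ot(k^3)$ time and primitive operations.
\end{proposition}

\begin{proposition}[{\cite[Section~5]{CKW20}}, with threshold $2k$]\label{prop:struct}
Let $X$ be aperiodic and $|X|\ge 2k$. In any text of length $O(|X|)$, the substrings within distance $2k$ of $X$ start in $O(k)$ intervals of length $O(k)$.
\end{proposition}

Proposition~\ref{prop:cubic} is stated in~\cite{Koc} for starting positions. We apply it to the reversed strings.

\section{Distance Matrices}\label{sec:mat}
Fix a string $X$, extended in both directions by wildcards that match every letter, and a text $T$. Alignments are paths in the usual grid. The vertex $(x,y)$ lies in \emph{row} $x$ (a position of $X$), in \emph{column} $y$ (a position of $T$), and on \emph{diagonal} $x-y$. An \emph{error} is an edge of cost one. For $A=T[y_0,y_1)$ and diagonals $a,b$, define
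\[
M_A(a,b)=\begin{cases}\ed(X[y_0+a,y_1+b),A)&\text{if $y_0+a\le y_1+b$},\\ a-b&\text{otherwise}.\end{cases}
\]
We have $M_A(a,b)\ge|a-b|$, and $M_A$ is \emph{Lipschitz}: changing an argument by one changes the value by at most one. We write $\odot$ for the $(\min,+)$ product.

View a column of the dynamic programming table as a Lipschitz vector $F$ indexed by diagonals. To process the letter $T[y]$, the standard recurrence goes through the diagonals $d$ in increasing order and, whenever $X[y+d]$ does not match $T[y]$, \emph{raises} $d$:
\[
F(d):=1+\min\{F(d-1),F(d),F(d+1)\}.
\]
This adds one to $F(d)$ if neither neighbor is smaller, and otherwise does nothing. Processing $A$ turns the vector $|a-d|$ into row $a$ of $M_A$. Raising is $(\min,+)$-linear, so processing $A$ turns any Lipschitz $F$ into $F\odot M_A$, and $M_{AA'}=M_A\odot M_{A'}$. In wildcard rows, values do not change along diagonals. So if the first column holds $\max(0,x)$ in row $x$, the last column holds on diagonal $|X|-y$ the least distance between $X$ and a substring of $T$ ending at $y$.

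\subsection{Computing and Storing Matrices}
A \emph{band} $B$ is an interval of $O(k)$ diagonals. The restriction of $M_A$ to $B\times B$ depends only on $A$ and its \emph{footprint} $X[y_0+\min B,y_1+\max B)$. A matrix $M$ is \emph{Monge} if $M(a,b+1)-M(a,b)$ is non-increasing in $a$. The next lemma is a form of seaweed combing~\cite{Tis07}; see also~\cite{LMS,CKW22}. We prove the version we need.

\begin{lemma}\label{lem:matrix}
The matrix $M_A$ is Monge. Given a nonempty $A$ and a band $B$, in $\Ot(k\min(k,|A|))$ time we can obtain $\Ot(1)$ time access to a Monge matrix on $B\times B$ that equals $M_A$ wherever either of the two is at most $100k$.
\end{lemma}
\begin{proof}
Widen $B$ by $100k+1$ on each side and raise only the diagonals strictly inside the wider band. This makes the other diagonals free of mismatches, which is harmless because reaching them from $B$ costs more than $100k$.

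We process all rows together. For each $d$ we maintain two thresholds $\alpha_d\le\beta_d$ such that
\[
M(a,d+1)-M(a,d)=[a\le\alpha_d]+[a\le\beta_d]-1 .
\]
Initially $\alpha_d=\beta_d=d$. Raising $d$ affects exactly the rows $a$ with $\alpha_{d-1}<a\le\beta_d$. If there are any, its effect is to exchange $\alpha_{d-1}$ and $\beta_d$, after which we sort each of the two pairs. So the representation persists and the matrix is Monge. Letting the band grow shows that $M_A$ is Monge.

Sum $\mathrm{sign}(t-t')$ over all pairs of thresholds $t,t'$ such that $t$ belongs to a smaller $d$ than $t'$. Every exchange increases this sum, so there are $O(k^2)$ exchanges. There are also only $O(k|A|)$ raises. For each $d$ with $\alpha_{d-1}<\beta_d$ we keep the next mismatch on diagonal $d$ in a priority queue. An exchange changes $O(1)$ of these entries, and each is found by a longest common prefix query. Finally, an entry of $M$ is a two-dimensional dominance count on the thresholds.
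\end{proof}

Only values up to $k$ matter in the end, so we identify the computed matrix with $M_A$. We use two standard facts about Monge matrices. A vector can be multiplied by any $i\times j$ submatrix in $\Ot(i+j)$ time~\cite{SMAWK}. Moreover, two rows cross at most once, even after adding a constant to each, so the lower envelope of $i$ such rows can be found in $\Ot(i)$ time.

We keep matrices of blocks in a \emph{table}. To request one, we round the first row of its footprint down to a multiple of $k$, widen the band accordingly, and look up the pair of block and row. The matrix is computed only if the pair is new.

\begin{lemma}\label{lem:table}
Suppose that for every block $A$ the requested footprints start in $N$ intervals of length $O(|A|+k)$. Then the table is filled in $\Ot(nkN)$ total time. The same holds for any other family of substrings of total length $\Ot(n)$.
\end{lemma}
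\begin{proof}
The time spent on $A$ is $\Ot(N(1+|A|/k)\cdot k\min(k,|A|))=\Ot(Nk|A|)$.
\end{proof}

\subsection{Perturbing a Product}
\begin{lemma}\label{lem:perturb}
Let $F$ be an integer vector and $M_1,\ldots,M_t$ integer Monge matrices of order $O(k)$ with $\Ot(1)$ time access. After $\Ot(tk)$ preprocessing we can answer the following query in $\Ot((tb)^{O(1)})$ time. The query gives integer matrices $\Delta_1,\ldots,\Delta_t$, each constant on the cells of a $b\times b$ grid of rectangles and bounded by $b$ in absolute value. It asks for an entry of $F\odot(M_1+\Delta_1)\odot\cdots\odot(M_t+\Delta_t)$.
\end{lemma}
\begin{proof}
Compute $F_0=F$ and $F_i=F_{i-1}\odot M_i$. As in~\cite{KMNS}, store the lower envelope of every dyadic interval of rows of the matrix $F_{i-1}(a)+M_i(a,d)$. The minimum of a column over any interval of rows then takes $\Ot(1)$ time.

Consider one matrix $M=M_i$ and any integer vector $G$. The first row attaining the minimum in $(G\odot M)(d)$ is non-decreasing in $d$, and so is the last. Hence adding one to a suffix of $G$ adds one to a (possibly empty) suffix of $G\odot M$, and likewise for prefixes. An integer vector $\delta$ of \emph{variation} $\sum_d|\delta(d+1)-\delta(d)|=v$ is a constant plus $v$ indicators of prefixes and suffixes. Therefore
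\begin{equation}\label{eq:var}
(G+\delta)\odot M-G\odot M\quad\text{has variation at most $v$.}
\end{equation}
For $G=F_{i-1}$ we can compute this difference in $\Ot((v+1)^2)$ time. We add the indicators one at a time and locate each new step by binary search, evaluating an entry with $v+1$ interval minima.

Let $G_i$ be the perturbed product after $i$ matrices. We compute $\delta_i=G_i-F_i$ as a step function. On each column interval $J$ of the grid of $\Delta_i$ we have $G_i=(F_{i-1}+\delta_{i-1}+\Delta_i(\cdot,J))\odot M_i$, so $b$ applications of the above suffice. It remains to bound the variation. The vector $G_i-G_{i-1}\odot M_i$ is bounded by $b$, and by~\eqref{eq:var} it has variation $O(b^2)$ on each $J$. Again by~\eqref{eq:var}, the variation of $G_{i-1}\odot M_i-F_i$ is at most that of $\delta_{i-1}$. So $\delta_i$ has variation $O(ib^3)$.
\end{proof}

\section{Aperiodic Patterns}\label{sec:aper}
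For a prefix $X$ of $P$ with $|X|>k$, the \emph{cost} $c_X(y)$ is the least distance between $X$ and a substring of $Q$ ending at $y$. We say that $X$ is \emph{solved} when we can list its matches in any interval, with their costs, in $\Ot(1)$ time plus $\Ot(1)$ time per match and per phrase met by the interval.

\subsection{Windows}
Partition the positions of $Q$ into intervals of length $\lceil|X|/4\rceil$. The \emph{window} of an interval $I$ is the substring of $Q$ from $|X|+k$ positions before $I$ to the end of $I$. It determines the matches in $I$.

If no phrase starts in the window, the costs that matter depend only on the trie nodes corresponding to the positions of $I$. For every node of depth at least $|X|+k$ we use Lemma~\ref{lem:matrix} to test whether a match ends there, and we link the node to its nearest ancestor where one does. This takes $\Ot(nk^2)$ time and takes care of all such windows. From now on we consider only the other windows. Each position lies in $O(1)$ windows, so there are $O(n)$ of them, and together they meet $O(n)$ phrases, counted with multiplicity.

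If $|X|\le512k$, one matrix per window solves $X$ in $\Ot(nk^2)$ time.

\subsection{Extending Matches}
\begin{lemma}\label{lem:extend}
Let $256k\le L\le L'\le2L$. If $X=P[0,L)$ is aperiodic and solved, then $P[0,L')$ can be solved in $\Ot(nk^{5/2})$ time.
\end{lemma}
\begin{proof}
Consider a window for $P[0,L')$, and the matches of $X$ in it that are at least $L-k$ positions from its start. Group these matches $y$ by $\lfloor y/k\rfloor$. By Proposition~\ref{prop:struct} there are $O(k)$ groups. Give each group the band of diagonals within $k$ of its diagonals $L-y$. Replace the letters of $P$ outside $[L,L')$ by wildcards, start each band with the vector $\min(c_X(L-d),k+1)$, and multiply by the matrices of the blocks of the window. The results give all matches of $P[0,L')$ and their costs. We drop a band as soon as all its values exceed $k$. The products take $\Ot(k^2)$ time per block, so it remains to supply the matrices.

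Fix a block $A$ of the window, starting in column $y$. If a footprint consists of wildcards, the matrix is $|a-b|$. If it contains row $L$ or $L'$, we use the table. Every remaining band $i$ has a row $x_i\ge L$ of value at most $k$ in column $y$, so $P[0,x_i)$ is within distance $k$ of a suffix of $Q[0,y)$. Any $O(k)$ consecutive rows contain $O(1)$ of the $x_i$. For a large constant $C$, call the $C\sqrt k$ bands with the largest $x_i$ \emph{leaders}. For each leader $j$ we compute the matrix of $A$ against $P$ directly, on the diagonals within $20k$ of $x_j-y$. For every other band we test whether its footprint occurs in $P$ at a position within $10k$ of some leader's row. If so, its matrix is a submatrix of that leader's matrix. If not, we use the table. Apart from filling the table, this takes $\Ot(k^{5/2})$ time per block.

We claim that Lemma~\ref{lem:table} applies with $N=O(k^{3/2})$. For an integer $t$, consider the alignments of cost at most $2k$ of a prefix $P[0,z)$, $z\ge L$, with a substring of $P[0,L')$ starting in $[tk,(t+1)k)$. By Proposition~\ref{prop:struct} they exist for only $O(k)$ values of $t$. For each such $t$ fix one with maximum $z$, and \emph{mark} row $z$ and the rows of its errors. The $O(k^2)$ marks do not depend on the text. Call a row \emph{popular} for $A$ if more than $\sqrt k$ marks are within distance $|A|+3k$ of it. The popular rows lie in $O(k^{3/2})$ intervals of length $|A|+k$.

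It suffices to show that the test succeeds for a non-leader $i$ when $x_i$ is not popular. Let $j$ be a leader with $x_j>x_i+2k$. The text suffix aligned with $P[0,x_i)$ is a suffix of the one aligned with $P[0,x_j)$. Hence $P[0,x_i)$ is within distance $2k$ of a suffix of $P[0,x_j)$, which starts within $2k$ of $x_j-x_i$. The fixed alignment for the corresponding $t$ thus has $z\ge x_i$. For large $C$ the leaders give more than $\sqrt k$ different values of $t$, so one of them has no mark in the footprint of $i$. Its alignment copies this footprint exactly, displaced by $x_j-x_i\pm5k$, as required.
\end{proof}

\section{Periodic Patterns}\label{sec:per}
Let $h=\lfloor k^\varepsilon\rfloor$. We write $\poly(h)$ for a quantity bounded by a fixed power of $h$ whose exponent does not depend on $\varepsilon$. Finitely many such quantities occur below, and we choose $\varepsilon$ so small that all of them are at most $k^{1/10}$. We may assume that $h$ exceeds a large constant times any fixed power of $\log(n+m)$, since otherwise Theorem~\ref{thm:main} follows from Proposition~\ref{prop:cubic}. This section proves the following.

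\begin{lemma}\label{lem:periodic}
Suppose we are given a primitive string $R$ of length $q\le m/(256k)$ and an alignment of cost at most $4k$ of $P$ with a substring of $R^\infty$. Then the matches and their costs in all windows that meet at most $h$ phrases can be found, with high probability, in $\Ot(nk^3/h)$ time plus $\Ot(1)$ time per match. No cost is ever underestimated.
\end{lemma}

We describe one \emph{trial}, which finds any given match with its correct cost with probability at least $1/2$. Taking the minimum over $O(\log(n+m))$ trials proves the lemma. Apart from the table and the output, a trial will spend $\Ot(k^3/h)$ time per window.

\subsection{Aligning Nearly Periodic Strings}
Let $V$ be primitive and $p=|V|$. The \emph{phase} of a position of $V^\infty$ is its residue modulo $p$. By primitivity, equal substrings of length at least $p$ start in the same phase. A \emph{$V$-factorization} cuts a string into factors, each a substring of $V^\infty$ or a single \emph{foreign} letter, meaning one that does not occur in $V$. The endpoints of the factors are \emph{defects}. For two factorized strings, a \emph{site} is a vertex whose row and column are both defects. Distances between vertices are measured in the maximum norm. Let $\nu(Y)$ be the number of foreign letters in $Y$, and let
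\[
\ped(X,Y)=\min\{\ed(X,W)+\ed(W,Y): W\text{ is a substring of }V^\infty\}\ \ge\ \ed(X,Y).
\]

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Let $X,Y$ be substrings of $V^\infty$. If one has length at least $4p^2$, extending both by a period preserves their distance. If both do, some optimal alignment matches $p$ consecutive letters.
\item[(ii)] Let $X,Y$ be substrings of factorized strings. If some optimal alignment stays at distance more than $4p^2$ from all sites, then $\ed(X,Y)=\ped(X,Y)$.
\item[(iii)] Let $X,Y$ have at most $s$ factors in total and $|X|\ge|Y|+sp$. Then $\ed(X,Y)\le|X|-|Y|+\nu(Y)$, with equality if some optimal alignment visits no site.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If the lengths differ by at least $p$, the shorter string occurs in the longer one and both claims follow. Otherwise, deleting fewer than $p$ letters from the front of the longer string puts the two in phase, so the distance is at most $2p-2$. An optimal alignment therefore matches $p$ consecutive letters, and there we can insert a period into both strings for free. The distance cannot decrease, since appending one letter to each string never decreases it.

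(ii) Order the defects of both strings by when the path first reaches them. Suppose a defect of one string is immediately followed by a defect of the other. The two form a site, so the path between them aligns two substrings of $V^\infty$ longer than $4p^2$. By (i) we may assume that it matches $p$ consecutive letters, and we cut it right after them. In each resulting piece one of the two sides has no defect. The phases agree at the cuts, so these sides concatenate to a substring $W$ of $V^\infty$, and $\ed(X,W)+\ed(W,Y)\le\ed(X,Y)$.

(iii) Go through $Y$ from left to right. Substitute a foreign letter for the next letter of $X$, and match any other letter with the next letter of $X$ that has the same phase. This skips at most $p$ letters of $X$ per factor of either string, which gives the upper bound. An alignment that visits no site matches no foreign letter, so it leaves at least $|X|-|Y|+\nu(Y)$ letters of $X$ unmatched.
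\end{proof}

\subsection{Shifts and Bands}
Rotate $R$ so that $P$ is aligned with a substring of $R^\infty$ starting at $0$. Fix a window with interval $I$. An occurrence ending in $I$ contains the $\lfloor m/2\rfloor$ letters before $I$, and it is aligned with a substring of $R^\infty$ at cost at most $5k$. Pick a random substring of length $2q$ among these letters. With probability at least $0.9$ it avoids the errors of that alignment, and then it contains $R$, and only in the right phase. Find an occurrence of $R$ in it (give up if there is none), and number the columns so that this occurrence starts at $0$. From there, extend an alignment with $R^\infty$ as far as possible within the window, with at most $5k$ errors in each direction. The resulting substring $T$ contains the given occurrence with probability at least $0.9$. From now on $c(y)$ denotes the cost of $P$ at column $y$ within $T$. We split $T$ into $\Ot(h)$ blocks.

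We call the errors of the two alignments with $R^\infty$ the \emph{edits} of $P$ and of $T$. The two ends of each string also count as edits. The alignments assign \emph{reference positions} $\hat x,\hat y$ in $R^\infty$ to rows and columns. A \emph{tile} is the part of $T$ aligned with one copy of $R$. The \emph{offset} of the vertex $(x,y)$ is $\hat x-\hat y$, which is within $9k$ of its diagonal. The multiples of $q$ are the \emph{rails}.

Consider a path of cost at most $k$ from row $0$ to $(m,y)$. Its \emph{events} are its own errors and the edits it crosses, at most $15k+4$ in all. Wherever it runs for $q$ columns without an event, its offset is a rail. As $m\ge256kq$, this happens somewhere. Define the \emph{shift} of $y$ as $\sigma=\lfloor(m-y)/q+1/2\rfloor$. Then the diagonals of the path are within $11k$ of $\sigma q$, and its offsets are within $20k$. Let
\[
B_\sigma=[\sigma q-30k,\sigma q+30k],\qquad w=\lceil k/q\rceil .
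\]
The band $B_\sigma$ contains all such paths for $w$ consecutive shifts. We say that row $x$ \emph{faces} column $x-\sigma q$. We consider only shifts of columns of $T$ that are at least $m-k$ from its start.

Let $A$ be a substring of $T$. If its footprint in $B_\sigma$ contains no edit of $P$, it consists of wildcards or is a substring of $R^\infty$. In the latter case the matrix is a submatrix of the \emph{clean matrix} of $A$, that is, the matrix of $A$ against $R^\infty$ on $[-34k,34k]$. This matrix does not depend on $\sigma$, and we compute it once in $\Ot(k^2)$ time. If $A$ is a block and its footprint contains an edit of $P$, we use the table. Lemma~\ref{lem:table} applies with $N=O(k)$, so the table costs $\Ot(nk^2)$ over all windows. Multiplying through the blocks of $T$ now finds the matches in one band in $\Ot(hk)$ time. We call this \emph{plain evaluation}. We can afford it for $\Ot(k^2/h^2)$ bands.

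We call the period \emph{short} if $q\le h^2$, \emph{medium} if $h^2<q\le k/h^5$, and \emph{long} otherwise.

\subsection{Short Periods}
Here we apply Lemma~\ref{lem:basic} with $V=R$. The edits give factorizations of $P$ and $T$ with $O(k)$ defects each, and hence $O(k^2)$ sites.

We first show how to evaluate $\ped$. For a string $A$, let $\phi_A(i,j)$ be $\ed(R^\infty[i,j),A)$ if $i\le j$, and $|A|+i-j$ otherwise. This is the matrix of $A$ against $R^\infty$ with different indices. It is Monge, Lipschitz, and invariant under adding $q$ to both arguments. Hence
\[
\phi_A(i,j+q)-\phi_A(i,j)\ \ge\ \phi_A(i+q,j+q)-\phi_A(i+q,j)\ =\ \phi_A(i,j)-\phi_A(i,j-q).
\]
So $z\mapsto\phi_A(i,j+zq)$ is convex with integer slopes in $[-q,q]$, and $\phi_A$ is described by $q^2$ convex functions with $O(q)$ linear pieces each. The $(\min,+)$ convolution of two convex functions is obtained by merging their slopes, so $\phi_{AA'}=\phi_A\odot\phi_{A'}$ can be computed in $\poly(h)$ time. We use repeated squaring within factors and a balanced tree over the factors. After $k\,\poly(h)$ preprocessing, this gives $\phi_A$ for any substring $A$ of $P$ or $T$ in $\poly(h)$ time, and with it $\ped(X,Y)=\min_{i,j}(\phi_X(i,j)+\phi_Y(i,j))$.

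Suppose that $Y$ begins or ends with $4q^2$ letters of $R^\infty$, and let $Y_z$ be $Y$ with this part extended by $z\ge0$ periods. Then $\phi_{Y_1}(i,j+q)=\phi_Y(i,j)$. For $i\le j$ this follows from Lemma~\ref{lem:basic}(i) applied to that part, and for $i>j$ both sides are $|Y|+i-j$. Thus
\begin{equation}\label{eq:hop}
\ped(X,Y_z)=\min_{i,j}\bigl(\phi_X(i,j+zq)+\phi_Y(i,j)\bigr),
\end{equation}
which as a function of $z$ is a minimum of $q^2$ convex functions with $O(q)$ pieces.

Partition the diagonals on which a match may end into \emph{ranges} of $k$ diagonals. The \emph{load} of a range is the number of sites within $2k$ diagonals of it. Merge consecutive ranges of load zero. There are then $O(k^2)$ ranges with total load $O(k^2)$. The $O(k^2/h^2)$ ranges of load above $h^2$ get plain evaluation.

For any other range, call a vertex a \emph{terminal} if it is within distance $8q^2$ of a site counted in the load. There are $\poly(h)$ terminals. Take an optimal path of cost at most $k$ ending in the range, and cut it at all its terminals. Each piece is an edge between terminals or stays more than $4q^2$ from all sites. In the latter case it costs $\ped$, by Lemma~\ref{lem:basic}(ii). Since $\ped\ge\ed$, it suffices to find shortest paths made of edges between terminals and of \emph{hops} of cost $\ped$, each leading from row $0$ or a terminal to a terminal or row $m$.

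Rows $0$ and $m$ are defects. So their non-terminal vertices within $k$ diagonals of the range are more than $8q^2$ columns from every defect of $T$. They form $\poly(h)$ progressions of difference $q$, each within one factor of $T$. We treat individually the $\poly(h)$ hops that have a terminal as an endpoint and span fewer than $4q^2$ columns. For all other hops, \eqref{eq:hop} describes how the cost changes when an endpoint moves along its progression. Minimizing a convex function over an interval of starting points preserves its form. We can thus compute the distances from row $0$ to all terminals in $\poly(h)$ time. On each progression in row $m$, the cost is then a minimum of $\poly(h)$ functions with $\poly(h)$ linear pieces, and we read the matches off their lower envelope.

The time per window is $\Ot(k^3/h)+k^2\poly(h)=\Ot(k^3/h)$. This settles short periods.

\subsection{The Structure of Long Periods}
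Let $U$ be the matrix of $R$ against $R^\infty$, and let $U^r$ be the matrix of $R^r$, which is its $r$th $(\min,+)$ power. Then $U^r\le U^{r+1}$, because raising never decreases a value, and $U(d,d)=0$ exactly when $d$ is a rail.

In this subsection the period is long, so $w\le h^5$. Let $g=h^{12}$. An offset $d\in[-30k,30k]$ is \emph{cheap} if $U(d,d')\le g$ for some $d'$. One application of Lemma~\ref{lem:matrix} finds the cheap offsets. We call $R$ \emph{sparse} if there are at most $k/g^2$ of them, and \emph{dense} otherwise.

\begin{lemma}\label{lem:dense}
If $R$ is dense, we can find in $\Ot(k^2)$ time a primitive $V$ of length $p\le\poly(h)$ and a $V$-factorization of $R$ with $\poly(h)$ factors.
\end{lemma}
\begin{proof}
By the pigeonhole principle, two cheap offsets differ by more than $2g$ and by $O(g^3)$. Compute their alignments and cut $R$ at the errors of both. This gives $O(g)$ pieces. Each is a single letter or occurs in $R^\infty$ at two distinct positions at most $p_0=O(g^3)$ apart, so each has a period of at most $p_0$. Call a piece \emph{large} if its length is at least $\ell=(g+1)(2p_0+1)$. The other pieces have total length $O(g\ell)<q$, and we split them into letters. It remains to show that consecutive large pieces have the same primitive period, up to rotation.

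The \emph{bridge} between two such pieces runs from $\ell$ letters before the end of the first to $\ell$ letters into the second. It has length $O(g\ell)$. The alignment for a cheap offset $d$ displaces each letter by $d\pm g$. For all but $\poly(h)$ values of $d$, the image of the bridge therefore contains no cut point of any copy of $R$. As $R$ is dense, there is such a cheap $d$. The image then lies in a single piece and has a period of at most $p_0$. It shares $2p_0$ consecutive letters with each end of the bridge, and the claim follows from the theorem of Fine and Wilf~\cite{FW}.
\end{proof}

Suppose that $R$ is dense. A \emph{slab} is a pair of strings $X,Y$ obtained by $\poly(h)$ edits from $R^\infty[i-50k,j+50k)$ and $R^\infty[i,j)$, where $j-i\le\poly(h)q$. We number their positions from $i-50k$ and from $i$. The \emph{matrix of the slab} is $M=M_Y$, restricted to $[-40k,40k]$. The factorization of $R$ and the edits induce $V$-factorizations of $X$ and $Y$. Fix a bound $s\le\poly(h)$ on the number of edits and factors, and let
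\[
\mu=sp+1,\qquad\rho=100sp^2 .
\]
A diagonal is \emph{special} if, modulo $q$, it is within $\rho$ of a difference $x-y$. Here $x$ is a defect of $R$ or the reference position of an edit of $X$, and $y$ is a defect of $R$, the reference position of an edit of $Y$, or one of $i,j$. The band has $\poly(h)$ special diagonals. Any other diagonal in it is more than $90sp^2$ from the diagonal of every site.

\begin{lemma}\label{lem:slab}
Let $M$ be the matrix of a slab.
\begin{itemize}
\item[(i)] If $|a-b|\ge\mu$ and $b$ is not special, moving $b$ one step towards $a$ decreases $M(a,b)$ by one. The same holds with the roles of $a$ and $b$ exchanged.
\item[(ii)] Move all edits of one of the two strings by the same multiple of $q$, such that they lie in $[i+50wq,j-50wq]$ before and after. Let $M'$ be the new matrix. If $|a-b|\le\mu+1$ and $a$ or $b$ is not special, then $M'(a,b)=M(a,b)$.
\item[(iii)] In the situation of (ii), $M'-M$ is bounded by $\poly(h)$ and is constant on the cells of a $\poly(h)\times\poly(h)$ grid determined by the special diagonals.
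\end{itemize}
\end{lemma}
\begin{proof}
(i) Take the final part of an optimal path, starting on the diagonal $\mu$ steps from $b$ towards $a$. It aligns two strings whose lengths differ by $\mu$. By Lemma~\ref{lem:basic}(iii) it costs at most $\mu+s$. So it visits no site, and it costs exactly $\mu$ plus the number of foreign letters in the shorter string. Moving $b$ either shortens the longer string or appends a letter of $X$ to the shorter one. That letter is not foreign, since otherwise the endpoint of the path would be a site. The lengths now differ by $sp$, so Lemma~\ref{lem:basic}(iii) shows that the cost drops by one. It cannot drop by more. The claim for $a$ is symmetric.

(ii) Deleting $sp$ letters from the shorter string and applying Lemma~\ref{lem:basic}(iii) gives $M(a,b)\le6sp$. An optimal path thus stays more than $4p^2$ from all sites. By Lemma~\ref{lem:basic}(ii), $M(a,b)$ is the sum of the distances from the two aligned strings to some substring $W$ of $V^\infty$.

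Let $S$ be the one whose edits move. The longest factor of $R$ has length at least $q/\poly(h)\ge2\rho$. Moving the edits turns $S=S_1S_2S_3S_4$ into $S'=S_1S_3S_2S_4$, where one of $S_2,S_3$ contains the edits and the other consists of whole periods. We can place each of the three cut points at the middle of an unedited copy of the longest factor.

An optimal alignment of $S$ with $W$ has at most $6sp$ errors. So on each side of a cut point, at distance between $\rho/2$ and $\rho$, it matches $p$ consecutive letters. The diagonals of these two places differ by a multiple of $p$ that is at most $6sp$. At no extra cost we can reroute the path to stay on the first diagonal up to the cut point and then move to the second. The cut points now split $W$ into $W_1W_2W_3W_4$ at three positions of equal phase. Hence $W_2W_3=W_3W_2$ and $\ed(S',W)\le\ed(S,W)$. The triangle inequality gives $M'(a,b)\le M(a,b)$, and the converse follows by symmetry.

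(iii) The bound holds because the two versions of $S$ are within distance $2s$. Suppose that $b$ and $b+1$ are not special. If $|a-b|\le\mu$, then $M'-M$ vanishes at $(a,b)$ and $(a,b+1)$ by (ii). Otherwise it takes equal values there by (i). The same argument applies to the first index.
\end{proof}

\subsection{Selecting Shifts}
We now show that most shifts merely repeat the matches of their neighbors.

\begin{lemma}\label{lem:shifts}
For medium and long periods we can compute in $k^2\poly(h)$ time a set of \emph{bad} shifts, given as intervals, with the following properties.
\begin{itemize}
\item[(i)] If $c(y)\le k$ and the shift of $y$ is not bad, then $c(y\pm q)\le c(y)$.
\item[(ii)] For a medium period the bad shifts are covered by $O(k^2)$ intervals of length $O(q+w)$. For a long period there are $O(k^3/h^7)$ bad shifts.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $y$ with $c(y)\le k$ and let $\sigma$ be its shift. Subtract $\sigma q$ from all reference positions of $P$. The \emph{time} of an edit at reference position $z$ is $\lfloor z/q\rfloor$. Passing from $y$ to $y\pm q$ changes the times of all edits of $P$ by $\pm1$. Call two edits \emph{opposite} if one belongs to $P$ and one to $T$. We introduce the conditions that make $\sigma$ bad as we need them, and assume that none of them holds.

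The tiles within $100w$ of the time of some edit form maximal intervals, called \emph{clusters}, separated by \emph{gaps}. We consider those from the start of $P$ to its end. A \emph{route} chooses an offset at each boundary of each tile in a gap. Its cost is the sum of the corresponding matrix entries, starting anywhere in row $0$ and ending at $(m,y)$. The least cost of a route is $c(y)$. An optimal route has all offsets in $[-20k,20k]$, so it pays $U(d,d')$ for a tile in a gap. A gap of $r$ tiles, entered at $d$ and left at $d'$, is \emph{elastic} if $U^{r+1}(d,d')=U^r(d,d')$. A \emph{chain} is a maximal sequence of clusters joined by gaps that are not elastic.

Suppose that no chain contains opposite edits. Then we move the chains with edits of $P$ by one tile and keep all offsets at cluster boundaries. Only elastic gaps change in length, each by at most one tile, and shortening a gap never increases its cost. This proves (i) in that case.

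\medskip\noindent\emph{Medium periods.} Declare $\sigma$ bad if two opposite edits are within time $4q+300w$. Otherwise any gap between opposite edits is elastic by Lemma~\ref{lem:basic}(i), and we are done.

\medskip\noindent\emph{Long periods.} The clusters have $O(kw)$ tiles in total. So for a suitable $\Gamma=O(kw)$, any $\Gamma$ consecutive tiles include a gap tile of cost zero, which is crossed on a rail. These tiles split the route into \emph{excursions}. Declare $\sigma$ bad if
\begin{itemize}
\item[(a)] two opposite edits are within time $k/h^7$, or
\item[(b)] more than $g$ pairs of opposite edits are within time $\Gamma$, or
\item[(c)] an edit of $T$ is within time $\Gamma$ of an end of $P$.
\end{itemize}
This affects $O(k^3/h^7+k^2\Gamma/g+k\Gamma)=O(k^3/h^7)$ shifts. By (a), no cluster contains opposite edits.

If a gap tile leads from $d$ to $d'$ and a rail lies between them, endpoints included, then $U(d,d')=U^2(d,d')=|d-d'|$ and the gap is elastic. So a gap that is not elastic stays strictly between two consecutive rails, and each of its tiles has positive cost. In particular, every chain lies within one excursion.

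Consider a chain with opposite edits. By (c), its excursion leads from a rail $d_0$ to a rail $d_1$. By (b), the excursion contains at most $g+1$ edits. Without them it would align two powers of $R$, so by optimality it costs at most $|d_1-d_0|+g+1$. By (a) it costs more than $g+1$, so $d_1\ne d_0$ and $q\le40k$. Assume $d_1>d_0$. The other case is symmetric, because we use only that $U$ is Lipschitz, that $U(d,d')\ge|d-d'|$, and that $U(d,d)=0$ exactly on rails.

The \emph{excess} of a part of the route is its cost minus its increase in offset. It is nonnegative for a gap tile, and at least $-e$ for a cluster with $e$ edits. Hence the gap tiles of the chain have total excess at most $4g$.

\medskip\noindent\emph{Sparse periods.} Take a gap of the chain between opposite edits. At most $4g$ of its tiles have positive excess. In each of the at most $4g+1$ runs of other tiles, the offset strictly increases. All but $k/g$ tiles start at a cheap offset. So the gap has at most $4g+k/g+(4g+1)k/g^2=O(k/h^{12})$ tiles, contradicting (a). Thus no chain has opposite edits, and we are done.

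\medskip\noindent\emph{Dense periods.} For an offset $d$ that is not a rail, let $\nxt(d)$ be the least $d'\ge d$ with $U(d,d')=d'-d$. By the Lipschitz property, this equality holds for all larger $d'$, the map $\nxt$ is monotone, and $d<\nxt(d)\le\lceil d/q\rceil q$. Let $\theta(d)$ be the number of iterations of $\nxt$ that take $d$ to a rail. It depends only on $d\bmod q$ and can be tabulated using Lemma~\ref{lem:matrix}. Between two consecutive rails we have $\theta(d)\le\theta(d-1)\le\theta(d)+1$. Let $\theta'$ be the analogous function for decreasing offsets.

A gap of the chain with $r$ tiles, leading from $d$ to $d'$, satisfies
\begin{equation}\label{eq:clock}
r-8g\ \le\ \theta(d)-\theta(d')\ \le\ r+1 .
\end{equation}
Indeed, a tile of excess zero decreases $\theta$ by at least one, while a tile of excess $e>0$ lowers the offset, and hence increases $\theta$, by at most $e$. This gives the first inequality. If the second failed, then $\nxt^{r+1}(d)<d'$, so $U^{r+1}(d,d')=d'-d$ and the gap would be elastic.

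Each cluster of the chain is a slab with at most $g+1$ edits and $O(gw)$ tiles. We use the same $s\ge g+1$ for all such slabs. Among optimal routes, choose one that minimizes the total absolute change of diagonal across the clusters other than the first and the last. Suppose a cluster of the chain is crossed from diagonal $a$ to diagonal $b$ with $|a-b|\ge\mu$. Then $a$ and $b$ are both special. Otherwise Lemma~\ref{lem:slab}(i) would let us move one towards the other, saving one in the cluster and paying at most one in the adjacent gap.

Call the cluster \emph{pinned} if $a$ or $b$ is special, and \emph{free} otherwise. Since $0$ is a defect of $R$, all diagonals within $\rho$ of a rail are special. A free cluster is therefore entered and left between the same two rails, and it changes $\theta$ by at most $\mu+s$. For an edit $e$, let $S_e$ be the set of residues modulo $q$ within $2\rho$ of some $\pm(z-z')$, where $z$ is the reference position of $e$ or a defect of $R$, and $z'$ is a defect of $R$. This set has size $\poly(h)$ and does not depend on $\sigma$. The entry offset and the exit offset of a pinned cluster each lie in $S_e$ for some edit $e$ of the cluster.

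Suppose the chain has pinned clusters of both strings. Take two such clusters with only free clusters between them. The first is left at an offset $d\in S_e$ and the second is entered at an offset $d'\in S_f$, where $e$ and $f$ are opposite edits in these clusters. Summing~\eqref{eq:clock} over the at most $g$ gaps between them shows that the time between $e$ and $f$ is within a fixed bound $H\le\poly(h)$ of $\theta(d)-\theta(d')$. We exclude this by declaring $\sigma$ bad if
\begin{itemize}
\item[(d)] for some opposite edits $e,f$ and nonzero residues $d\in S_e$, $d'\in S_f$, the time between $e$ and $f$ is within $H$ of $|\theta(d)-\theta(d')|$ or $|\theta'(d)-\theta'(d')|$.
\end{itemize}
This condition is needed only for $q\le40k$. It affects $k^2\poly(h)$ shifts, which we can enumerate.

Now the pinned clusters of each chain with opposite edits belong to one string. If there are some and they belong to $P$, we move the slabs of the chain by one tile along with $P$. Otherwise we leave the slabs in place. In either case, the only edits that move relative to their slab are those of free clusters. They move by one period, and by Lemma~\ref{lem:slab}(ii) the cost of crossing the slab is unchanged. The other chains and the elastic gaps are treated as before. This proves (i).
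\end{proof}

\subsection{Searching for Matches}
By Lemma~\ref{lem:shifts} it suffices to evaluate the bad shifts and one shift in each maximal interval of other shifts. We call these shifts \emph{selected}. The remaining matches and their costs are obtained by translation, in constant time each. There are too many selected shifts for plain evaluation, so we need something faster.

Let $\lambda\ge w$ be an integer. A shift is \emph{$\lambda$-hard} if some edit of $P$ faces a column within $40\lambda q$ of an endpoint of a block of $T$. The $\lambda$-hard shifts are covered by $\Ot(hk)$ intervals of length $O(\lambda)$. A nonempty set $O$ of integers is a set of \emph{$\lambda$-portals} if every path of cost at most $k$ that is evaluated in $B_\sigma$ has a vertex with offset in $\sigma q+O$ in all but $\lambda q/h^2$ of its columns.

\begin{lemma}\label{lem:cuts}
Given $\lambda$-portals $O$, after $\Ot(hk^2)$ preprocessing we can evaluate the band of any shift that is not $\lambda$-hard in $\Ot(h|O|)$ time plus $\Ot(1)$ time per match. No cost is underestimated, and each match gets its correct cost with probability at least $0.9$. The table costs $\Ot(nk^2)$ over all windows.
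\end{lemma}
\begin{proof}
Choose $\xi\in[1,\lambda q]$ uniformly, once for all windows. The \emph{core} of a block of length at least $3\lambda q$ is what remains after removing $\xi$ letters at each end. The cores have total length $\Ot(n)$, so we can treat them like blocks in the table. A core has length at least $k$. Within the same time bound we can therefore store, with each of its matrices, the product with the initial vector $\max(0,x)$, and range minimum structures for this product and for every row.

The cores in $T$ are separated by $\Ot(h)$ \emph{junctions}, whose letters lie within $3\lambda q$ of block endpoints. Compute the clean matrices of all cores and junctions. For a shift that is not hard, the footprint of a junction contains no edit of $P$, and both ends of $P$ face cores. So all matrices are available. We start from the stored vector of the core faced by row $0$. At each boundary between a core and a junction we keep only the vertices with offset in $\sigma q+O$, so each product takes $\Ot(|O|)$ time. In the core faced by row $m$ we form the lower envelope of the remaining rows and list its values up to $k$ by range minimum queries. If both ends face the same core, we list them from the stored vector.

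Each of the $\Ot(h)$ boundaries is uniformly distributed over $\lambda q$ columns. A fixed optimal path is therefore lost with probability $\Ot(1/h)\le0.1$.
\end{proof}

A path is on a rail in all but $O(kq)$ columns. Hence the $O(w)$ rails in $[-30k,30k]$ are $\lambda$-portals for some $\lambda=\Theta(kh^2)$. Fix this $\lambda$, and call the $\Ot(k^2h^3)$ shifts that are $\lambda$-hard simply \emph{hard}.

\paragraph{Medium periods.} Use one band for every $w$ consecutive shifts. The selected shifts need $O(k^2(q+w)/w)$ bands. By Lemma~\ref{lem:cuts}, those that are not hard take $\Ot(hk^2(q+w))$ time. Plain evaluation of the hard ones takes $\Ot(k^2h^3/w\cdot hk)=\Ot(k^2h^4q)$ time. Both bounds are $\Ot(k^3/h)$, as $h^2<q\le k/h^5$.

\paragraph{Long periods.} The selected shifts that are not hard take $\Ot(k^3/h^7\cdot hw)=\Ot(k^3/h)$ time by Lemma~\ref{lem:cuts}. It remains to evaluate the hard shifts.

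Suppose first that $R$ is sparse. If a path has at most $g$ events on a tile, including its boundary, then undoing the edits gives an alignment of $R$ with a substring of $R^\infty$ of cost at most $g$. So on this tile its offsets, minus $\sigma q$, are within $g$ of a cheap offset. The other tiles have $O(kq/g+k)=O(kq/g)$ columns. Thus the $O(k/g)$ integers within $g$ of a cheap offset are $\lambda'$-portals for some $\lambda'=\Theta(k/h^{10})$. With them, Lemma~\ref{lem:cuts} evaluates the hard shifts that are not $\lambda'$-hard in $\Ot(k^2h^3\cdot hk/g)=\Ot(k^3/h)$ time. The remaining $\Ot(k^2/h^9)$ shifts get plain evaluation.

Suppose now that $R$ is dense. We run the procedure of Lemma~\ref{lem:cuts} with rails as portals on the hard shifts too. For this we must supply the distances between the rails at the two ends of each junction. The junctions have total length $\Ot(kh^3q)$. Split them into $\Ot(h)$ blocks, and repeatedly halve every block longer than $h^{14}q$. This produces a forest of $\Ot(k/h^{11})$ blocks, whose leaves we call \emph{pieces}. Compute the clean matrices of all blocks in the forest, in $\Ot(k^3/h^{11})$ time. A piece is \emph{crowded} if it has more than $h^{28}$ edits of $T$. The crowded pieces have total length $O(kq/h^{14})$. We use plain evaluation for a shift if
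\begin{enumerate}
\item an edit of $P$ faces a crowded piece or a column within $100wq$ of an endpoint of a piece, or
\item more than $h^5$ edits of $P$ face junctions, or
\item an end of $P$ faces a junction.
\end{enumerate}
These conditions hold for $\Ot(k^2/h^6)$, $\Ot(k^2/h^2)$, and $\Ot(kh^3)$ shifts, respectively, which we can afford.

The shifts satisfying the first condition form $\Ot(k^2/h^{11})$ intervals. Call the intervals between them \emph{batches}. Within a batch, every piece is faced by a fixed set of edits of $P$, so the other two conditions hold for all of its shifts or for none. Consider a batch where they do not hold, and index the diagonals relative to $\sigma q$. At most $h^5$ pieces are faced by edits. The rest of the junctions is covered by $\Ot(h^5)$ blocks of the forest, whose matrices are clean and are the same throughout the batch. A piece that is faced by edits forms a slab with the corresponding part of $P$. Changing the shift within the batch moves these edits by a multiple of $q$. By Lemma~\ref{lem:slab}(iii), the matrix of the piece differs from its matrix at the first shift of the batch by a matrix that is bounded by $\poly(h)$ and constant on the cells of a known $\poly(h)\times\poly(h)$ grid. We read one entry per cell from the table. These entries are exact, since by Lemma~\ref{lem:basic}(iii) they are at most $60k+\poly(h)$.

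We can therefore apply Lemma~\ref{lem:perturb} to each junction and each of the $O(w)$ rails at its start. The initial vector is $F(d)=|d-a|$, where $a$ is the diagonal of the rail, which is fixed during the batch. The preprocessing takes $\Ot(w\cdot h^5k)=\Ot(h^{10}k)$ time per batch, and $\Ot(k^3/h)$ in total. Afterwards each hard shift takes $\poly(h)$ time, and all of them take $k^2\poly(h)$.

In every case a trial spends $\Ot(k^3/h)$ time on the window, and it finds a given match with its correct cost with probability at least $0.9^2>1/2$. This proves Lemma~\ref{lem:periodic}.

\section{Analysis}
We may assume $m\le u+k$, as otherwise there is no match, and $m>512k$, as otherwise Section~\ref{sec:aper} solves the problem in $\Ot(nk^2+m+\occ)$ time. Then $n^2\ge u\ge k$, so $n\ge h$ and $k^3\le nk^3/h$.

We can test whether a prefix $X$ is periodic in $\Ot(m+k^3)$ time. Split $X$ into $8k$ nearly equal parts. If $X$ is periodic with period $R$, some part is unedited and has length at least $2|R|$, so its shortest period is a rotation of $R$. For each part whose shortest period is short enough, we run the Landau-Vishkin algorithm against this period in both directions from the start of the part. This also yields the alignment.

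Halve the length of the pattern repeatedly, rounding up, until the prefix is periodic or has length at most $512k$. If we meet no periodic prefix, we solve the shortest prefix directly and apply Lemma~\ref{lem:extend} $O(\log m)$ times. Under the hypothesis of Theorem~\ref{thm:aper} the tests are unnecessary, and that theorem follows.

If $P$ itself is periodic, we apply Lemma~\ref{lem:periodic}. The $O(n/h)$ windows that meet more than $h$ phrases are handled by Proposition~\ref{prop:cubic}.

Otherwise, we have a periodic prefix and an aperiodic prefix at most twice as long. By binary search between them, we find an aperiodic prefix $X$ that becomes periodic when its last letter is removed. Then $X$ satisfies the hypothesis of Lemma~\ref{lem:periodic}, and we find its matches as in the previous paragraph. By Proposition~\ref{prop:struct} they lie in $O(k)$ intervals of length $O(k)$ per window. So listing them is cheap, and in a window handled by Proposition~\ref{prop:cubic} their costs follow from $O(k)$ applications of Lemma~\ref{lem:matrix}. Thus $X$ is solved, and $O(\log m)$ applications of Lemma~\ref{lem:extend}, along the aperiodic prefixes found by halving, solve $P$.

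Every cost up to $k$ that we compute is an upper bound on the true cost, so no false match is reported. The total time is
\[
\Ot(nk^3/h+nk^{5/2}+m+\occ)=\Ot(nk^{3-\varepsilon}+m+\occ),
\]
which proves Theorem~\ref{thm:main}.

\end{document}
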